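\documentclass{amsart}
\usepackage{amssymb,hyperref,enumitem}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{corcomp}{Corollary \ref{cor:compressible}}
\newtheorem*{corband}{Corollary \ref{cor:band}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Unions of Seifert surfaces in $S^4$]{The union of two Seifert surfaces is smoothly unknotted after one stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

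\begin{document}

\begin{abstract}
We show that the closed surface in $S^4$ formed by any two Seifert surfaces for any knot becomes smoothly unknotted after connected sum with a single standard torus. The torus is not needed if one of the two surfaces is compressible, or if they share a nonseparating band. We deduce that every such union is smoothly unknotted for knots with a nontrivial alternating or fibered summand, for $(p,q)$-cables with $p,|q|\ge 2$, and for all but finitely many of the knots obtained by twisting at a crossing whose smoothing is not a boundary link.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the closed surfaces in the 4-sphere that are built from two Seifert surfaces with the same boundary.

\begin{conventions}
We work in the smooth category and round corners without comment. Surfaces and links are oriented. A \emph{Seifert surface} for a link $L$ is a compact surface $S\subset S^3$ with oriented boundary $L$ and without closed components. It is \emph{compressible} if some disk in $S^3\setminus L$ meets $S$ exactly in its boundary, and this curve bounds no disk in $S$.

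We view $S^4$ as $S^3\times\R$ together with two poles. The \emph{union} of Seifert surfaces $S_1,S_2$ for $L$ is the closed surface
\[
S_1^+\cup S_2^-:=(S_1\times\{1\})\cup(L\times[-1,1])\cup(-S_2\times\{-1\}).
\]
This surface is embedded no matter how $S_1$ and $S_2$ intersect in $S^3$, and its isotopy class does not change when $S_1$ or $S_2$ is isotoped rel.\ boundary. We write $\cong$ for smooth isotopy in $S^4$. A closed, connected surface is \emph{unknotted} if it bounds a smoothly embedded handlebody. We write $T$ for the unknotted torus. An unknotted surface of genus $k$ is isotopic to $kT$, the connected sum of $k$ copies of $T$ \cite{HK}. We call $F\#T$ the \emph{stabilization} of $F$.
\end{conventions}

Our main theorem holds for every link and for surfaces of any genera.

\begin{theorem}\label{thm:main}
Let $S_1,S_2$ be Seifert surfaces for a link $L$, with $S_1$ connected. Then $(S_1^+\cup S_2^-)\#T$ is smoothly unknotted. In particular, this holds for any two Seifert surfaces for a knot.
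\end{theorem}

The union often contains a copy of $T$ already, and then no stabilization is needed.

\begin{corollary}\label{cor:compressible}
Let $S_1,S_2$ be connected Seifert surfaces for a link $L$. If at least one of them is compressible, then $S_1^+\cup S_2^-$ is smoothly unknotted.
\end{corollary}

By a \emph{band} in a Seifert surface we mean a regular neighborhood of a properly embedded arc.

\begin{corollary}\label{cor:band}
Let $S_1,S_2$ be Seifert surfaces for a link $L$ that share a band $b$. If $S_1\setminus b$ is connected, then $S_1^+\cup S_2^-$ is smoothly unknotted.
\end{corollary}

For many knots these results account for every pair of Seifert surfaces. A \emph{crossing disk} for a knot $J$ is a disk $\Delta$ that meets $J$ transversely in two points of opposite sign. Let $J_n$ be the knot obtained by inserting $n$ full twists in the two strands at $\Delta$, and let $J_\infty$ be the 2-component link obtained by cutting both strands at $\Delta$ and joining the two ends on each side of $\Delta$.

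\begin{theorem}\label{thm:families}
In each of the following cases, the union of any two Seifert surfaces for the knot $K$ is smoothly unknotted.
\begin{enumerate}[label=(\alph*)]
\item\label{item:sum} $K$ has a nontrivial connected summand that is alternating or fibered.
\item\label{item:cable} $K$ is the $(p,q)$-cable of some knot, where $p\ge2$ and $|q|\ge 2$.
\item\label{item:twist} $K=J_n$, where $J_\infty$ is not a boundary link and $n$ lies outside a finite set that depends only on $J$ and $\Delta$.
\end{enumerate}
\end{theorem}

The other summands in \ref{item:sum} and the companion in \ref{item:cable} are arbitrary. The hypothesis on $J_\infty$ in \ref{item:twist} holds, for example, whenever its components have nonzero linking number.

These results address the following well-known case of the smooth unknotting problem, which is recorded by Kim--Miller--Yoo \cite[Question 1.5]{KMY}.

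\begin{question}\label{q:main}
Is the union of any two Seifert surfaces for a knot smoothly unknotted?
\end{question}

The complement of such a union has infinite cyclic fundamental group, and Conway--Powell \cite{CP} showed that the union is topologically unknotted. Smoothly, there are two elementary cases. If $S_1,S_2$ have disjoint interiors, then their union is isotopic into $S^3$ and hence unknotted. If they become isotopic rel.\ boundary when pushed into $B^4$, then their union is isotopic to $\partial(S_1\times I)$. Kim--Miller--Yoo \cite{KMY} answered Question \ref{q:main} for non-split, alternating links by proving that same-genus Seifert surfaces for these links are always isotopic in $B^4$. That route is closed for general knots: Hayden--Kim--Miller--Park--Sundberg \cite{HKMPS} found same-genus Seifert surfaces that are not isotopic in $B^4$, including pairs that are isotopic topologically but not smoothly. We make no use of uniqueness in $B^4$ in proving Theorem \ref{thm:main}.

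Any closed, connected surface in $S^4$ with infinite cyclic group is unknotted after sufficiently many stabilizations \cite{HK,BS}. To our knowledge, no uniform bound on their number was known for unions of Seifert surfaces. Baykur--Sunukjian \cite{BS} showed that one stabilization undoes rim surgery and several related constructions. On the other hand, one stabilization does not always suffice for exotic surfaces in $B^4$ \cite{Guth} or in closed 4-manifolds \cite{Auckly}.

We do not settle Question \ref{q:main} in full. What we show is that a counterexample would have to consist of two incompressible surfaces with no nonseparating band in common, and that it would have unknotting number exactly one.

The proof of Theorem \ref{thm:main} resolves the curves of $S_1\cap S_2$ by cut-and-paste, as in the work of Scharlemann--Thompson \cite{ST} and Kakimizu \cite{Kakimizu}, but one curve at a time. In the presence of a suitable tube, a single resolution is an isotopy in $S^4$. This local move, and the idea of reusing one tube for a sequence of such moves, are taken from Baykur--Sunukjian \cite[\S3]{BS}; see also \cite{CSS} for the use of a 1-handle to alter a double curve. The tube can be reused only as long as the surface without it is connected and has cyclic group, and a resolution may destroy either property. We find an order of resolution in which the group stays cyclic unless a component splits off, and we show that the tube can be recovered whenever that happens.

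\section{Tubes and diagrams without triple points}\label{sec:background}

It is convenient to forget the link $L$ and to run the induction on a class of immersed closed surfaces in $S^3$. We first recall the basic fact about tubes.

\begin{definition}
A \emph{tube} for a closed surface $F\subset S^4$ is an embedded 3-dimensional 1-handle $\tau=I\times D^2$ with $\tau\cap F=\partial I\times D^2$, such that the orientation of $F\setminus\tau$ extends over
\[
F+\tau:=(F\setminus\tau)\cup(I\times\partial D^2).
\]
The arc $I\times\{0\}$ is the \emph{core} of $\tau$.
\end{definition}

\begin{lemma}[Boyle \cite{Boyle}; see also {\cite[\S2.1]{BS}}]\label{lem:boyle}
Let $F\subset S^4$ be a closed, connected surface with $\pi_1(S^4\setminus F)\cong\Z$. Then $F+\tau\cong F\#T$ for every tube $\tau$.
\end{lemma}

\begin{definition}\label{def:diagram}
A \emph{diagram} $\D$ consists of a closed surface $\Sigma$, a self-transverse immersion $f\colon\Sigma\to S^3$ without triple points, and the following crossing information. The preimage of each double curve $c$ is required to consist of two circles. One of them is designated the \emph{upper curve} $c^+$ and the other the \emph{lower curve} $c^-$. We say that $\D$ is \emph{connected} if $\Sigma$ is.

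A \emph{height function} for $\D$ is a function $h\colon\Sigma\to\R$ with $h(x^+)>h(x^-)$ whenever $x^\pm\in c^\pm$ and $f(x^+)=f(x^-)$. The map $(f,h)\colon\Sigma\to S^3\times\R$ is then an embedding, and we call its image a \emph{lift} of $\D$. The height functions form a nonempty convex set, so all lifts are isotopic. We write $F(\D)$ for any of them.
\end{definition}

The surfaces $F(\D)$ are pseudo-ribbon in the sense of Kawauchi \cite{Kawauchi}. They can be knotted, but the following condition rules out any knotting that is visible in the fundamental group.

\begin{definition}
A \emph{sheet} of $\D$ is a component of the complement in $\Sigma$ of all the lower curves. A \emph{top sheet} is a sheet that contains every upper curve.
\end{definition}

Thus $\D$ has a top sheet exactly when some connected subset of $\Sigma$ contains all of the upper curves and misses all of the lower curves.

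\begin{lemma}\label{lem:seifertdiagram}
Let $S_1,S_2$ be Seifert surfaces for a link $L$, with $S_1$ connected. Then $S_1^+\cup S_2^-\cong F(\D)$ for a connected diagram $\D$ with a top sheet.
\end{lemma}

\begin{proof}
The two surfaces induce the same framing on each component of $L$, namely the one whose push-off has linking number zero with $L$. We may therefore isotope $S_2$ rel.\ boundary so that $S_1$ and $S_2$ leave $L$ in opposite directions and fit together to form a smooth embedded surface near $L$. After a perturbation, their interiors meet transversely in circles.

Let $\Sigma$ be the abstract union $S_1\cup_L-S_2$ and let $f\colon\Sigma\to S^3$ be given by the two inclusions. There are no triple points, since each $S_i$ is embedded. For each double curve, take the copy in $S_1$ to be the upper curve. A function that is positive on the interior of $S_1$ and negative on the interior of $S_2$ is a height function, and the corresponding lift is isotopic to $S_1^+\cup S_2^-$. The connected set $S_1$ contains all of the upper curves and misses all of the lower curves. Finally, $\Sigma$ is connected because every component of $S_2$ meets $L$.
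\end{proof}

\begin{lemma}\label{lem:group}
If $\D$ is a connected diagram with a top sheet, then $\pi_1(S^4\setminus F(\D))\cong\Z$. Consequently, $F(\D)+\tau\cong F(\D)\#T$ for every tube $\tau$.
\end{lemma}

\begin{proof}
The Wirtinger presentation (see e.g.\ \cite{CS}) has one meridional generator for each sheet and one relation $y=t^{\pm1}xt^{\mp1}$ for each double curve $c$. Here $x$ and $y$ belong to the sheets on the two sides of $c^-$, and $t$ belongs to the sheet containing $c^+$. In our case $t$ is the generator of the top sheet in every relation. So if the generator on one side of a lower curve equals $t$, then so does the generator on the other side. Since $\Sigma$ is connected, every generator equals $t$. The group is thus cyclic, and its abelianization is $\Z$. The second statement follows from Lemma \ref{lem:boyle}.
\end{proof}

Lemma \ref{lem:boyle} says nothing about a tube that joins two different components, and such a tube can create knotting even when the components form an unlink. The next lemma covers the tubes of this kind that we will meet.

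\begin{lemma}\label{lem:lower}
Let $\D$ be a diagram whose surface has two components $\Sigma'$ and $\Sigma''$, and let $\D',\D''$ be the diagrams obtained by restricting to these components. Suppose that $\Sigma''$ contains no upper curve of $\D$. Let $\alpha\subset S^3$ be an arc from $f(\Sigma')$ to $f(\Sigma'')$ that misses the double curves and meets the image of $f$ transversely and only in its endpoints. If $\tau$ is a tube for $F(\D)$ whose core is the graph of a function $\alpha\to\R$, then
\[
F(\D)+\tau\cong F(\D')\#F(\D'').
\]
\end{lemma}

\begin{proof}
Since $\Sigma''$ contains no upper curve, subtracting a constant $s\ge0$ from the height function on $\Sigma''$ gives another height function. Increase $s$ until some level sphere $S^3\times\{r\}$ separates the two components. During this isotopy, move the core of $\tau$ through graphs over $\alpha$, ending with the graph of a function whose derivative is nowhere zero. The interior of the core never meets the surface, because the interior of $\alpha$ misses the image of $f$. By isotopy extension, we may carry $\tau$ along and then make it thin.

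Now $S^3\times\{r\}$ meets $F(\D)+\tau$ in a single meridian of the tube, which is an unknot. This exhibits $F(\D)+\tau$ as a connected sum. Each summand is one of $F(\D'),F(\D'')$ with a finger pushed out along half of the core, and the fingers can be retracted.
\end{proof}

As a first application we recover a classical fact (cf.\ \cite{HK}), which will be the base case of our induction.

\begin{lemma}\label{lem:flat}
A closed, connected surface $\Sigma\subset S^3$ is unknotted in $S^4$.
\end{lemma}

\begin{proof}
We induct on the genus. A sphere in $S^3$ bounds a ball. A surface of positive genus in $S^3$ has a compressing disk (see \cite[\S1.2]{Hatcher3M}), so $\Sigma=\Sigma_0+\tau$, where the compressed surface $\Sigma_0$ and the tube $\tau$ lie in $S^3$. Each component of $\Sigma_0$ has smaller genus than $\Sigma$ and is thus unknotted. Apply Lemma \ref{lem:boyle} if $\Sigma_0$ is connected, and apply Lemma \ref{lem:lower} to a diagram without double curves if it is not.
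\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin by describing the resolution of a double curve. The notation introduced here will be used throughout the section.

Let $c$ be a double curve of a diagram $\D$. The curves $c^+$ and $c^-$ are two-sided in $\Sigma$, so $c$ has a tubular neighborhood $V=S^1\times D^2$ with
\[
f(\Sigma)\cap V=S^1\times X,
\]
where $X\subset D^2$ is a pair of arcs crossing once. Orient $S^1$. The orientation of $\Sigma$ then orients both arcs of $X$. Let $X_0\subset D^2$ be the oriented smoothing of $X$, and let $\alpha\subset D^2$ be a short arc joining the two strands of $X_0$ at the site of the crossing.

Replacing $S^1\times X$ by $S^1\times X_0$ gives a new diagram $\D_c$, the \emph{resolution of $\D$ along $c$}. Its surface $\Sigma_c$ is obtained by cutting $\Sigma$ along $c^+\cup c^-$ and regluing the four boundary circles in different pairs. We continue to write $f$ for the immersion. The double curves of $\D_c$ are those of $\D$ other than $c$, with the same crossing information.

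The following is the local move of Baykur--Sunukjian \cite[\S3]{BS}, in the form that we need.

\begin{lemma}\label{lem:resolve}
There are lifts $F(\D)$ and $F(\D_c)$, with tubes $\tau$ and $\tau_c$ respectively, such that
\[
F(\D)+\tau=F(\D_c)+\tau_c.
\]
The core of $\tau_c$ is the arc $\{\mathrm{pt}\}\times\alpha$ in $V\times\{0\}$.
\end{lemma}

\begin{proof}
Since $V$ contains no double curve of $\D_c$, we may choose a height function for $\D_c$ that vanishes over $V$. Then $F(\D_c)$ meets $V\times\R=S^1\times(D^2\times\R)$ in $S^1\times X_0$, where $X_0$ lies in $D^2\times\{0\}$.

As in Seifert's algorithm, attach to $X_0$ a half-twisted band $\beta\subset D^2\times\R$ with core $\alpha$. Surgery along $\beta$ respects orientations and turns $X_0$ into a one-crossing tangle $X_1$, which we may take to project to $X$. Choose the direction of the half twist so that the crossing agrees with the crossing information of $\D$ along $c$. Replacing $S^1\times X_0$ by $S^1\times X_1$ then turns $F(\D_c)$ into a lift $F(\D)$.

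Divide $S^1$ into two closed arcs $I_0,I_1$ with common endpoints, and set
\[
\tau:=I_0\times\beta,\qquad \tau_c:=I_1\times\beta.
\]
The rectangle $\beta$ meets $X_1$ in one pair of opposite sides and meets $X_0$ in the other pair. So $\tau$ is a 1-handle attached to $F(\D)$, and $\tau_c$ is a 1-handle attached to $F(\D_c)$ with the stated core. The surfaces $F(\D)+\tau$ and $F(\D_c)+\tau_c$ agree outside $V\times\R$, and inside $V\times\R$ both are equal to
\[
(I_0\times X_0)\cup(\partial I_0\times\beta)\cup(I_1\times X_1).
\]
The orientations extend over this surface because the band surgery respects orientations.
\end{proof}

Next we choose which curve to resolve.

\begin{lemma}\label{lem:choose}
Let $\D$ be a diagram with a top sheet and at least one double curve. Then there are a double curve $c$ and a connected open set $P_0\subset\Sigma\setminus f^{-1}(V)$ such that $P_0$ contains every upper curve other than $c^+$ and misses every lower curve. In particular, $\D_c$ has a top sheet.
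\end{lemma}

\begin{proof}
Let $P$ be the top sheet. Form the graph that has a vertex for each component of the complement of the upper curves in $P$, and an edge for each upper curve. This graph is finite and connected. If it has a cycle (possibly a loop), let $c^+$ be an edge of that cycle. Then $P\setminus c^+$ is connected. Otherwise the graph is a tree, and we let $c^+$ be the edge at a leaf. Then one of the two components of $P\setminus c^+$ contains no upper curve.

In either case, a single component of $P\setminus c^+$ contains all of the other upper curves. Deleting $f^{-1}(V)$ from this component only removes collars of some of its ends, and we let $P_0$ be the result. The last statement holds because $\Sigma\setminus f^{-1}(V)$ is also a subset of $\Sigma_c$.
\end{proof}

\begin{proposition}\label{prop:top}
If $\D$ is a connected diagram with a top sheet, then $F(\D)\#T$ is smoothly unknotted.
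\end{proposition}

\begin{proof}
We induct on the number $n$ of double curves. If $n=0$, then $F(\D)$ is unknotted by Lemma \ref{lem:flat}. Suppose that $n>0$, and choose $c$ and $P_0$ as in Lemma \ref{lem:choose}. By Lemmas \ref{lem:group} and \ref{lem:resolve},
\begin{equation}\label{eq:move}
F(\D)\#T\cong F(\D)+\tau=F(\D_c)+\tau_c.
\end{equation}
This surface is connected. So either $\Sigma_c$ is connected, or it has two components that are joined by $\tau_c$.

\medskip\noindent\emph{Case 1: $\Sigma_c$ is connected.} The diagram $\D_c$ has a top sheet, so $F(\D_c)+\tau_c\cong F(\D_c)\#T$ by Lemma \ref{lem:group}. Since $\D_c$ has $n-1$ double curves, this surface is unknotted by the inductive hypothesis.

\medskip
From now on assume that $\Sigma_c=\Sigma'\sqcup\Sigma''$, where $\Sigma'$ is the component containing $P_0$. Then $\Sigma''$ contains no upper curve, so $f$ embeds $\Sigma''$ in $S^3$. Let $k$ be the genus of $\Sigma''$, and let $m$ be the number of double curves along which $f(\Sigma')$ meets $f(\Sigma'')$. The restriction $\D'$ of $\D_c$ to $\Sigma'$ is a connected diagram with $n-1-m$ double curves, and it has a top sheet because all of its upper curves lie in $P_0$. Combining \eqref{eq:move} with Lemmas \ref{lem:lower} and \ref{lem:flat} gives
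\begin{equation}\label{eq:split}
F(\D)\#T\cong F(\D')\#kT.
\end{equation}

\medskip\noindent\emph{Case 2: $k\ge1$.} The surface $F(\D')\#T$ is unknotted by the inductive hypothesis, and hence so is the right-hand side of \eqref{eq:split}.

\medskip\noindent\emph{Case 3: $k=0$.} Now \eqref{eq:split} reads $F(\D)\#T\cong F(\D')$, and the tube has been used up. We recover it by compressing $F(\D')$.

The annulus $S^1\times\alpha\subset V$ joins a curve $c'$ on $\Sigma'$ to a curve $c''$ on the sphere $\Sigma''$. We first note that $c'$ does not separate $\Sigma'$. Indeed, $\Sigma$ is recovered from $\Sigma_c$ by cutting along $c'\cup c''$ and gluing each side of $c'$ to a side of $c''$. Both sides of $c''$ are disks. So the connected surface $\Sigma$ is obtained by cutting $\Sigma'$ along $c'$ and capping off the two boundary circles.

The sphere $\Sigma''$ contains $m$ lower curves, all disjoint from $c''$. Thus $c''$ bounds a disk $\delta_0\subset\Sigma''$ that contains $j\le m/2$ of them. Let
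\[
\delta:=(S^1\times\alpha)\cup f(\delta_0).
\]
This is an embedded disk in $S^3$ with boundary $f(c')$. Its interior meets $f(\Sigma')$ transversely in $j$ circles. Their preimages in $\Sigma'$ are upper curves of $\D_c$, so they lie in $P_0$. The disk $\delta$ misses the double curves of $\D'$, since $\D_c$ has no triple points.

Thicken $\delta$ to $N=\delta\times[-1,1]$ so that $f(\Sigma')\cap N$ consists of $\partial\delta\times[-1,1]$ and of $j$ further product annuli, the latter coming from $P_0$. Replace the annulus $\partial\delta\times[-1,1]$ by the disks $\delta\times\{\pm1\}$. This creates $2j$ double curves and no triple points. Along each new double curve, take the lower curve to be the one in $\delta\times\{\pm1\}$. We obtain a diagram $\D^*$ with the following properties.
\begin{itemize}
\item It is connected, because $c'$ does not separate $\Sigma'$.
\item It has a top sheet, because $P_0$ is untouched by the compression, contains all of the upper curves and misses all of the lower curves.
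\item It has $(n-1-m)+2j\le n-1$ double curves.
\end{itemize}

Fix a height function $h$ for $\D'$. Choose a function $N\to\R$ that agrees with $h$ on $\partial\delta\times[-1,1]$ and is less than $h$ on the other $j$ annuli. Its graph is a 3-dimensional 2-handle that meets $F(\D')$ only in its attaching annulus, and surgery along this handle produces a lift $F(\D^*)$. Turned upside down, the handle is a tube $\tau^*$ with $F(\D')=F(\D^*)+\tau^*$. By Lemma \ref{lem:group},
\[
F(\D)\#T\cong F(\D')\cong F(\D^*)\#T,
\]
and the last surface is unknotted by the inductive hypothesis.
\end{proof}

The main theorem is a special case of this proposition.

\begin{mainthm}
Let $S_1,S_2$ be Seifert surfaces for a link $L$, with $S_1$ connected. Then $(S_1^+\cup S_2^-)\#T$ is smoothly unknotted.
\end{mainthm}

\begin{proof}
Apply Proposition \ref{prop:top} to the diagram given by Lemma \ref{lem:seifertdiagram}.
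\end{proof}

\begin{remark}
The connectedness of $S_1$ cannot be dropped. Draw a nontrivial knot $J$ in a disk $D^2$, and divide the drawing into a set $A$ of disjoint overpasses and a set $B$ of disjoint underpasses. In the standard solid torus $S^1\times D^2\subset S^3$, the families of annuli $S^1\times A$ and $-(S^1\times B)$ are Seifert surfaces for the same link. Their union is the spun torus of $J$. Its group is the group of $J$, and stabilization does not change the group.
\end{remark}

To prove the two corollaries, we combine Theorem \ref{thm:main} with Lemmas \ref{lem:seifertdiagram} and \ref{lem:group}. Together they give the following statement.
\begin{equation}\label{eq:anytube}\tag{$*$}
\text{\emph{If $S_1$ is connected, then $(S_1^+\cup S_2^-)+\tau$ is unknotted for every tube $\tau$.}}
\end{equation}

\begin{corcomp}
Let $S_1,S_2$ be connected Seifert surfaces for a link $L$. If at least one of them is compressible, then $S_1^+\cup S_2^-$ is smoothly unknotted.
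\end{corcomp}

\begin{proof}
Reflecting $S^4$ in its equator exchanges the roles of the two surfaces and preserves unknottedness, so assume that $S_2$ is compressible. Compress $S_2$ once to obtain a surface $R$. We recover $S_2\times\{-1\}$ from $R\times\{-1\}$ by surgery along a tube $\tau\subset S^3\times\{-1\}$.

If $R$ has no closed component, then it is a Seifert surface for $L$, and $S_1^+\cup S_2^-=(S_1^+\cup R^-)+\tau$ is unknotted by \eqref{eq:anytube}.

Otherwise $R=R_0\sqcup\Sigma''$, where $R_0$ is a Seifert surface for $L$ and $\Sigma''$ is a closed surface of genus $k\ge1$. Nothing lies below the level $S^3\times\{-1\}$. As in the proof of Lemma \ref{lem:lower}, we may therefore lower $\Sigma''$ while making the core of $\tau$ monotone. Using Lemma \ref{lem:flat}, we find that $S_1^+\cup S_2^-\cong(S_1^+\cup R_0^-)\#kT$. This is unknotted by Theorem \ref{thm:main}.
\end{proof}

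\begin{corband}
Let $S_1,S_2$ be Seifert surfaces for a link $L$ that share a band $b$. If $S_1\setminus b$ is connected, then $S_1^+\cup S_2^-$ is smoothly unknotted.
\end{corband}

\begin{proof}
Let $R_i$ be the closure of $S_i\setminus b$. Then $R_1$ and $R_2$ are Seifert surfaces for the same link $L'$, and $R_1$ is connected. Two opposite sides of $b$ lie in $L'$ and the other two lie in $L$. The 3-ball $\tau=b\times[-1,1]$ meets $R_1^+\cup R_2^-$ exactly in the two disks $(b\cap L')\times[-1,1]$. Surgery along $\tau$ replaces these disks by $(b\times\{\pm1\})\cup((b\cap L)\times[-1,1])$. Thus $S_1^+\cup S_2^-=(R_1^+\cup R_2^-)+\tau$, which is unknotted by \eqref{eq:anytube}.
\end{proof}

\section{Proof of Theorem \ref{thm:families}}\label{sec:families}

By Corollary \ref{cor:compressible}, it is enough to consider incompressible Seifert surfaces $S_1,S_2$ for $K$. We pass freely between a Seifert surface and its intersection with the exterior $E(K)$. A properly embedded surface is \emph{essential} if it is incompressible and boundary-incompressible. Recall that in a compact, orientable, irreducible 3-manifold bounded by tori, a connected, two-sided, incompressible surface is either essential or a boundary-parallel annulus \cite[\S1.2]{Hatcher3M}.

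\begin{proof}[Proof of Theorem \ref{thm:families}\ref{item:sum}]
Write $K=K'\#K''$, where $K''$ is nontrivial and is alternating or fibered. The union of any two Seifert surfaces for $K''$ is unknotted. In the alternating case this is \cite[Corollary 1.4]{KMY}. In the fibered case it follows from Corollary \ref{cor:compressible}, since every incompressible Seifert surface is isotopic to the fiber.

Position $K$ so that a round sphere $Q\subset S^3$ realizes the decomposition, and make $S_1,S_2$ transverse to $Q$. Then $S_i\cap Q$ consists of an arc joining the two points of $K\cap Q$ and some circles. Each circle bounds a disk in $Q$ that misses the arc. Since $S_i$ is incompressible and $E(K)$ is irreducible, the circles can be removed by an isotopy. Any two arcs in $Q$ with the same endpoints are isotopic, so we may assume that $S_1$ and $S_2$ meet $Q$ in the same arc $e$. Then $Q$ splits $S_i$ into Seifert surfaces $R_i$ for $K'$ and $W_i$ for $K''$.

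The 3-sphere formed by $Q\times\R$ and the two poles meets $S_1^+\cup S_2^-$ in the unknot $\partial(e\times[-1,1])$. Hence
\[
S_1^+\cup S_2^-\cong(R_1^+\cup R_2^-)\#(W_1^+\cup W_2^-).
\]
The second summand is unknotted, and it has positive genus because $K''$ is nontrivial. The sum is therefore unknotted by Theorem \ref{thm:main}.
\end{proof}

The same proof shows that if the answer to Question \ref{q:main} is ``yes'' for a nontrivial knot $K''$, then it is ``yes'' for $K'\#K''$ for every knot $K'$.

\begin{proof}[Proof of Theorem \ref{thm:families}\ref{item:cable}]
Let $J$ be the companion and $p$ the winding number. If $J$ is trivial, then $K$ is a nontrivial torus knot and \ref{item:sum} applies. Otherwise $E(K)=C\cup E(J)$, where $C$ is the cable space and the torus $\partial E(J)$ is incompressible. The space $C$ is Seifert fibered over an annulus with one cone point of order $p$, and a regular fiber has linking number $\pm pq$ with $K$.

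Isotope $S_i$ to minimize the number of curves in $S_i\cap\partial E(J)$. Then $\Phi_i:=S_i\cap C$ is incompressible and includes no boundary-parallel annulus, so it is essential. It is therefore isotopic to a vertical or a horizontal surface \cite[\S1.2]{Hatcher3M}. The longitude of $K$ is not a Seifert fiber, so we may assume that $\Phi_i$ is horizontal. Each component of a horizontal surface meets $\partial E(K)$, so $\Phi_i$ is connected. As the Seifert fibers can be oriented coherently, $\Phi_i$ is a fiber of a fibration $C\to S^1$. Both $\Phi_1$ and $\Phi_2$ are dual to the class in $H^1(C)$ given by linking number with $K$, and homologous fibers are isotopic \cite{Thurston}. Extending the isotopy over $E(K)$, we may assume that $\Phi_1=\Phi_2=:\Phi$.

The surface $\Phi$ covers the base orbifold with degree $p|q|$, so
\[
\chi(\Phi)=p|q|\left(\tfrac1p-1\right)=-|q|(p-1).
\]
It has one boundary component on $\partial E(K)$ and $p$ on $\partial E(J)$. Its genus is thus $(p-1)(|q|-1)/2>0$. Consequently $\Phi$ contains a nonseparating arc with both ends on $\partial E(K)$. A neighborhood of this arc gives a band shared by $S_1$ and $S_2$ that does not separate $S_1$, and Corollary \ref{cor:band} applies.
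\end{proof}

For the last part we use Hatcher's finiteness theorem for boundary slopes in the following form.

\begin{theorem}[Hatcher \cite{Hatcher}]\label{thm:hatcher}
Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary consists of two tori $\partial_0M$ and $\partial_1M$, and fix a slope $\lambda$ on $\partial_0M$. Consider the essential surfaces in $M$ whose boundary curves on $\partial_0M$ all have slope $\lambda$. Only finitely many slopes on $\partial_1M$ are realized by boundary curves of these surfaces.
\end{theorem}

This is what the proof in \cite{Hatcher} gives when one slope is held fixed. The essential surfaces are carried by finitely many branched surfaces \cite{FO}. Hatcher shows that two surfaces carried by the same one have boundaries with total algebraic intersection number zero, where the curves of each surface on each torus are oriented coherently. In our situation $\partial_0M$ contributes nothing to this number, so the two slopes on $\partial_1M$ agree.

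\begin{proof}[Proof of Theorem \ref{thm:families}\ref{item:twist}]
Let $\gamma=\partial\Delta$, and let $M$ be the exterior of the link $J\cup\gamma$. We first check that $M$ is irreducible. If not, then $\gamma$ bounds a disk $\Delta'$ that misses $J$, and we may assume that the interiors of $\Delta$ and $\Delta'$ meet in circles. Each circle has linking number zero with $J$, so in $\Delta$ it encloses both or neither of the points of $J\cap\Delta$. An innermost circle argument then gives a sphere made of a subdisk of $\Delta$ containing both points and a disk that misses $J$. This sphere splits $J_\infty$. A split 2-component link is a boundary link, so this contradicts the hypothesis.

The exterior $E(J_n)$ is obtained from $M$ by filling the torus $\partial\nu(\gamma)$ along the slope $-1/n$. The core of the filling is the curve $\gamma$, now viewed in the complement of $J_n$. Since $J$ and $\gamma$ have linking number zero, the longitude $\lambda$ of $J$ is null-homologous in $M$. It is therefore the longitude of every $J_n$.

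Let $S$ be an incompressible Seifert surface for $J_n$, isotoped to meet $\gamma$ in as few points as possible. Then $S\cap M$ is incompressible in $M$. Indeed, the boundary of a compressing disk would bound a disk in $S$ that meets $\gamma$, and by irreducibility of $E(J_n)$ we could isotope that disk to the compressing disk and reduce $|S\cap\gamma|$. If $S$ meets $\gamma$, then the connected surface $S\cap M$ has boundary on both tori, so it is essential. It has slope $\lambda$ on one torus and $-1/n$ on the other. By Theorem \ref{thm:hatcher}, this can happen for only finitely many $n$.

For any other $n$, we may thus assume that $S_1$ and $S_2$ both miss $\gamma$ and are transverse to $\Delta$. Then $S_i\cap\Delta$ consists of some circles and one arc, which joins the two points of $J_n\cap\Delta$. Any two arcs in the interior of a disk with the same endpoints are isotopic. So after an isotopy rel.\ boundary, $S_1$ and $S_2$ contain the same arc $e\subset\Delta$, and they share a band $b$ around $e$ that is transverse to $\Delta$. Cutting $b$ out of $S_1$ leaves a Seifert surface for $J_\infty$. This surface is connected, since $J_\infty$ is not a boundary link. Corollary \ref{cor:band} now shows that $S_1^+\cup S_2^-$ is unknotted.
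\end{proof}

\section{Open questions}

To answer Question \ref{q:main} affirmatively, one would have to remove the remaining stabilization. The following case, in which the boundary is a link, isolates the difficulty.

\begin{problem}
Let $\Sigma_1,\Sigma_2$ be Heegaard surfaces for $S^3$ that coincide, as oriented surfaces, along an annulus $A$ that separates neither of them. Let $S_i$ be the closure of $\Sigma_i\setminus A$. Decide whether $S_1^+\cup S_2^-$ is always smoothly unknotted.
\end{problem}

Question \ref{q:main} for almost-alternating knots was raised in \cite[\S4]{KMY}. Theorem \ref{thm:main} answers it only up to one stabilization. Since Corollary \ref{cor:compressible} converts a compressing disk for $S_1$ into a tube, one may ask whether compressing disks for the boundary of a neighborhood of $S_1$ can serve the same purpose.

\begin{question}
Let $S_1,S_2$ be Seifert surfaces for a knot, and suppose that the exterior of $S_1$ in $S^3$ is a handlebody. Is $S_1^+\cup S_2^-$ smoothly unknotted?
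\end{question}

Finally, let $Y$ be the double cover of $S^4$ branched along a genus-$g$ union of two Seifert surfaces for a knot. The double cover branched along $T$ is $S^2\times S^2$, so Theorem \ref{thm:main} implies that $Y\#(S^2\times S^2)$ is diffeomorphic to $\#_{g+1}(S^2\times S^2)$.

\begin{question}
Is $Y$ always diffeomorphic to $\#_g(S^2\times S^2)$?
\end{question}

\end{document}
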